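\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Cyc}{\mathcal{C}_{>n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A sharp Erd\H{o}s--Gallai theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Dudek and Li found the order of magnitude of the largest $P_{n+1}$-free subgraph of $G(N,p)$. We determine its size asymptotically for $n\to\infty$ and $p\ge 1/N$, unless $N/n$ and $pN$ are both bounded. One formula covers this whole range, and it also holds when all cycles longer than $n$ are forbidden. When $N/n\to\infty$, $pn\gg\log(N/n)$, $p$ is bounded away from $1$ and $n$ divides $N$, we find the second-order term as well. For fixed $n$ and $p=N^{-\alpha+o(1)}$, we identify the limiting constant for every irrational $\alpha\in(0,1)$. The main tool is a container lemma obtained from P\'osa rotations.
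\end{abstract}

\section{Introduction}
Let $P_{n+1}$ be the path with $n+1$ vertices, and let $\Cyc$ be the family of cycles of length greater than $n$. Our starting point is the following classical result.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]
Let $n\ge2$. A graph on $N$ vertices has at most $(n-1)N/2$ edges if it is $P_{n+1}$-free, and at most $n(N-1)/2$ edges if it is $\Cyc$-free.
\end{thm}

Let $\ex(G,F)$ denote the largest size of an $F$-free subgraph of $G$. Faudree and Schelp~\cite{FS} showed that $\ex(K_N,P_{n+1})=k\binom n2+\binom s2$, where $N=kn+s$ and $0\le s<n$.

For a fixed non-bipartite graph $F$, the asymptotics of $\ex(G(N,p),F)$ above the natural threshold are given by the transference theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. Transference also holds for cycles of linear length. As usual, \emph{a.a.s.}\ means with probability tending to $1$.

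\begin{thm}[Dellamonica, Kohayakawa, Marciniszyn and Steger~\cite{DKMS}]\label{thm:DKMS}
Fix $0<\gamma<1$ and $\eps>0$, and put $\varphi(\gamma)=\lfloor1/\gamma\rfloor\gamma^2+(1-\lfloor1/\gamma\rfloor\gamma)^2$. If $pN\to\infty$, then a.a.s.\ every subgraph of $G=G(N,p)$ with at least $(\varphi(\gamma)+\eps)e(G)$ edges has a cycle of length at least $\gamma N$.
\end{thm}

Krivelevich, Kronenberg and Mond~\cite{KKM} proved a version for cycles of a prescribed length. Both results have an error term $\eps pN^2$, so they do not give the asymptotics for $n=o(N)$. That range was studied by Balogh, Dudek and Li. Throughout, we write
\[
r=\frac Nn\qquad\text{and}\qquad \omega=\frac{\log r}{np}.
\]

\begin{thm}[Balogh, Dudek and Li~\cite{BDL}]\label{thm:BDL}
Let $n\to\infty$, $3\le r\le e^{2n}$ and $p\ge1/N$. A.a.s.\ the ratio $\ex(G(N,p),P_{n+1})/(pnN)$ lies between $\frac14$ and $18$ if $\omega\le6$, and between $\frac1{75}\frac{\omega}{\log\omega}$ and $8\frac{\omega}{\log\omega}$ if $\omega\ge6$.
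\end{thm}

They obtained the order of magnitude for $r\ge e^{2n}$ too. Later, Beke, Li and Sahasrabudhe~\cite{BLS} constructed large path-free subgraphs in more general host graphs, again up to constant factors, and so found the order of the multicolor size-Ramsey number of a path. For the different problem of finding long cycles in a random subgraph of a graph of given average degree, see~\cite{CMW,HY}.

We close the gaps in Theorem~\ref{thm:BDL}. Let $D(a\|p)=a\log\frac ap+(1-a)\log\frac{1-a}{1-p}$, and define
\[
q=\max\Big\{a\in[p,1]:\ D(a\|p)\le\frac{2\log r}{n}\Big\},\qquad
\rho(c)=1-\frac1c\sum_{k\ge1}\frac{k^{k-2}}{k!}(ce^{-c})^k .
\]
We have $\rho(c)\to1$ as $c\to\infty$, so the factor $\rho(pN)$ below matters only when $p=O(1/N)$.

\begin{thm}\label{thm:main}
Let $n\to\infty$, $N>n$ and $1/N\le p<1$, and suppose that $\max\{N/n,\,pN\}\to\infty$. Then a.a.s.\ both $\ex(G(N,p),P_{n+1})$ and $\ex(G(N,p),\Cyc)$ are equal to
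\[
(1+o(1))\,\rho(pN)\,q\cdot\ex(K_N,P_{n+1}).
\]
\end{thm}

Thus, for $pN\to\infty$, the Erd\H{o}s--Gallai theorem transfers to $G(N,p)$ once $p$ is replaced by $q$. Evaluating $q$ gives the correct constants in Theorem~\ref{thm:BDL}. Put $h(\lambda)=\lambda\log\lambda-\lambda+1$.

\begin{cor}\label{cor:explicit}
Let $n$, $N/n$ and $pN$ tend to infinity. The following hold a.a.s.
\begin{enumerate}[i)]
\item If $\omega\to0$, then $\ex(G(N,p),P_{n+1})\sim\frac12pnN$.
\item If $\omega\to\omega_0\in(0,\infty)$ and $p\to0$, then $\ex(G(N,p),P_{n+1})\sim\frac\lambda2pnN$, where $\lambda>1$ solves $h(\lambda)=2\omega_0$.
\item If $\omega\to\infty$, then $\ex(G(N,p),P_{n+1})\sim\min\big\{\frac{\omega}{\log\omega}pnN,\ \frac12nN\big\}$.
\end{enumerate}
\end{cor}

In case (i), any fixed partition into $n$-sets already attains the leading term. The next theorem determines how much more can be gained.

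\begin{thm}\label{thm:second}
Suppose that $N/n\to\infty$, $\omega\to0$ and $\limsup p<1$. Then a.a.s.\ both $\ex(G(N,p),P_{n+1})$ and $\ex(G(N,p),\Cyc)$ are equal to
\[
\frac12pnN+(1+o(1))\,N\sqrt{p(1-p)\,n\log(N/n)}+O(pn^2).
\]
The last term can be omitted if $n$ divides $N$.
\end{thm}

For fixed $n$ the answer has a different form. A \emph{pattern} is a graph $T$ with at least one edge, together with a possibly empty independent set of non-isolated vertices called \emph{roots}. It is \emph{$n$-safe} if gluing any number of disjoint copies of $T$ along their roots gives a $P_{n+1}$-free graph. By a \emph{part} of $T$ we mean a subgraph with at least one edge and no isolated vertices. Let $a(J)$ and $z(J)$ be the numbers of non-roots and roots in $J\subseteq T$. Let $m(T)$ be the maximum, over all parts $J$, of $e(J)/a(J)$ if $z(J)>0$, and of $e(J)/(a(J)-1)$ if $z(J)=0$. Define
\[
c_n^-(\alpha)=\sup\{e(T)/a(T):\ T\text{ is $n$-safe and }\alpha\, m(T)<1\},
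\]
and define $c_n^+(\alpha)$ in the same way with $\alpha\, m(T)\le1$. The two agree for irrational $\alpha$.

\begin{thm}\label{thm:fixed}
Fix $n\ge2$ and $0\le\alpha<1$, and let $p=N^{-\alpha+o(1)}$. Then a.a.s.
\[
c_n^-(\alpha)-o(1)\le\frac{\ex(G(N,p),P_{n+1})}{N}\le c_n^+(\alpha)+o(1).
\]
\end{thm}

\begin{rem}
A connected $P_5$-free graph on $v\ge5$ vertices has at most $v$ edges. Hence for $n=4$ the limit is $3/2$ for $\alpha<1/2$, is $5/4$ for $1/2<\alpha<3/5$, and is $1$ for $3/5<\alpha<1$. These values come from $K_4$, from $K_4$ minus an edge, and from stars.
\end{rem}

\begin{rem}
In the range of~\cite{BDL} with $n\to\infty$, Theorem~\ref{thm:main} leaves out only the case in which $n=\Theta(N)$ and $p=\Theta(1/N)$ simultaneously. We do not determine the constant there. When $N/n$ is bounded and $pN\to\infty$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:DKMS}. Our contribution is the case $N/n\to\infty$.
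\end{rem}

Every $P_{n+1}$-free graph is $\Cyc$-free, so in Theorems~\ref{thm:main} and~\ref{thm:second} we prove the lower bounds for paths and the upper bounds for cycles. From now on $G=G(N,p)$. We identify a graph with its edge set, and $\partial S$ denotes the set of vertices outside $S$ with a neighbor in $S$. Logarithms are natural, and $C$ is an absolute constant that may change from line to line.

\section{Tools}
Put $\mu=pn/2$ and $I(y)=\frac n2D(2y/n\|p)$. The function $I$ is convex and increasing on $[\mu,n/2]$, where
\begin{equation}\label{eq:I}
\frac{(y-\mu)^2}{2y}\le y\log\frac y\mu-y+\mu\le I(y)\le y\log\frac y\mu .
\end{equation}
For $L\ge0$ let $x(L)=\max\{y\in[\mu,n/2]:I(y)\le L\}$, and set
\[
x=x(\log r)=qn/2 .
\]
Since $x(\cdot)$ is concave and nondecreasing with $x(0)=\mu$, we have
\begin{equation}\label{eq:concave}
|x(L)-x|\le(x-\mu)\frac{|L-\log r|}{\log r}.
\end{equation}

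We use four standard inequalities; see~\cite{AS,JLR}.

\begin{lemma}\label{lem:prob}
\begin{enumerate}[i)]
\item (Chernoff) If $X\sim\mathrm{Bin}(m,p)$ with $m\le tn/2$, then $\PP(X>t\,x(L))\le e^{-tL}$.
\item (Bernstein) If $Z$ is a sum of independent centered variables of absolute value at most $1$, and $\mathrm{Var}\,Z\le v$, then $\PP(|Z|\ge\sqrt{2vu}+u)\le2e^{-u}$ for $u>0$.
\item (Janson) Let $X$ count the graphs in a list $(F_i)$ that lie in $G$, and let $\bar\Delta=\sum p^{|F_i\cup F_j|}$, summed over all ordered pairs $(i,j)$ such that $F_i$ and $F_j$ share an edge, including $i=j$. Then $\PP(X=0)\le\exp(-(\EE X)^2/(2\bar\Delta))$.
\item (Talagrand) If $f=\max_i|G\cap F_i|$, then $\PP(f\le b-t\sqrt b)\,\PP(f\ge b)\le e^{-t^2/4}$ for all integers $b\ge0$ and all $t\ge0$.
\end{enumerate}
\end{lemma}

The next lemma is a variant of the depth first search decomposition of Dudek and Pra{\l}at~\cite{DP}, which was also used in~\cite{BDL}.

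\begin{lemma}\label{lem:DFS}
Let $K\ge1$ be an integer, and let $H$ be a $\Cyc$-free graph on $N\ge n\ge2$ vertices. There are vertex sets $W_1,\dots,W_s$ such that every edge of $H$ lies inside one of them, $n\le|W_i|\le3Kn$ for all $i$, and $\sum_i|W_i|\le(1+1/K)N$.
\end{lemma}
\begin{proof}
If $N\le3Kn$, one set suffices. Otherwise take a depth first search forest of $H$, and hang its trees from a dummy root. Let $u$ be a deepest node with at least $Kn$ proper descendants. The subtree of each child of $u$ has at most $Kn$ vertices, so some union $V_1$ of these subtrees satisfies $Kn\le|V_1|<2Kn$. An edge leaving $V_1$ ends at $u$ or at an ancestor of $u$. As $H$ is $\Cyc$-free, this end is within distance $n-2$ of $u$ in the tree. Thus $|\partial V_1|\le n$. Put $W_1=V_1\cup\partial V_1$ and apply induction to $H-V_1$.
\end{proof}

We next describe P\'osa's rotations~\cite{Posa} as a deterministic process. Its input is a directed path $Q$ and a graph $R$, both on subsets of $[N]$. It maintains a set $S$ and, for each $v\in S$, a directed path $Q_v$ on $V(Q)$ ending at $v$. Initially $S$ consists of the last vertex of $Q$, whose path is $Q$. Call a pair $(v,u)$ \emph{available} if $v\in S$, $u\in V(Q)$, $uv\in R$, and the successor $u^+$ of $u$ on $Q_v$ is not in $S$. While there is an available pair, take the lexicographically first one, add $u^+$ to $S$, and set $Q_{u^+}=Q_v-uu^++uv$. We call $u$ the \emph{pivot} of this step.

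Let $S=S(Q,R)$ be the final set. For $v\in S$, let $A(v)$ be the set of vertices whose successor on $Q_v$ is in $S$. Define
\[
\Gamma(Q,R)=\{uv:\ v\in S,\ u\in A(v),\text{ and either $u\notin S$ or $v\in A(u)$}\}.
\]

The ingredients of the next proof are known. The bound on $\partial S$ is P\'osa's, the cycle through $S\cup\partial S$ appears in~\cite{BBDK}, and rotations have been used to prove Erd\H{o}s--Gallai type bounds; see, for example,~\cite{AC}. What we need is that the bound $n|S|/2$ holds for a graph that can be reconstructed from only $2n$ edges of $H$.

\begin{lemma}\label{lem:rotation}
Let $n\ge2$, and let $H$ be a $\Cyc$-free graph with at least one edge. There are a directed path $Q\subseteq H$ and a graph $R\subseteq H$, each with at most $n$ edges, such that $S=S(Q,R)$ has the following properties. We have $|\partial S|\le2|S|$ in $H$, every edge of $H$ meeting $S$ belongs to $\Gamma(Q,R)$, and $|\Gamma(Q,R)|\le n|S|/2$.
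\end{lemma}
\begin{proof}
Run the process on $(P,H)$, where $P$ is a longest path of $H$. Let $S$ be the resulting set, and let $R$ consist of the $|S|-1$ edges $uv$ used in its steps. Each rotated path is a longest path, so all neighbors of $S$ lie on $P$. Let $w$ be the first vertex of $P$ with a neighbor in $S$, and let $Q$ be the final segment of $P$ starting at $w$. Every pivot lies on $Q$, so no step changes the segment of $P$ up to $w$. The process on $(Q,H)$ therefore makes the same steps. So does the process on $(Q,R)$, since $R\subseteq H$ and $R$ contains the first available pair at every step.

If $v\in S$ is adjacent to $w$, then either $Q$ is a single edge or $Q_v+vw$ is a cycle on $V(Q)$. Hence $|V(Q)|\le n$, and so $|R|\le n$.

When the process on $(Q,H)$ stops, every neighbor of $v\in S$ lies in $A(v)$. Thus $\Gamma(Q,R)$ contains all edges meeting $S$. Since $|A(v)|\le|S|$,
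\[
|\Gamma(Q,R)|\le\sum_{v\in S}\Big(|A(v)\setminus S|+\frac{|A(v)\cap S|}2\Big)
=\sum_{v\in S}\frac{|A(v)|+|A(v)\setminus S|}2\le\frac{|S|\,|V(Q)|}2 .
\]
Finally, a step replaces $uu^+$ by $uv$, where $u^+,v\in S$. So a vertex outside $S$ has the same number of path-neighbors in $S$ on every $Q_v$. Each vertex of $\partial S$ lies in some $A(v)$, and hence has a neighbor in $S$ on $Q$ itself. This gives $|\partial S|\le2|S|$.
\end{proof}

The following container lemma is the key to our upper bounds. The use of fingerprints follows the general container method~\cite{BMS,ST}. Here it is essential that both the size of the containers and the exponent of $r$ are within a factor $1+1/K$ of $nN/2$ and $N$, respectively.

\begin{lemma}\label{lem:container}
Let $2\le n\le N$, and let $K\ge1$ be an integer. There is a set $\Sigma$ with $|\Sigma|\le r^{(1+1/K)N}(2K)^{CN}$, and for each $\sigma\in\Sigma$ a graph $\Lambda_\sigma$ with at most $3KnN$ edges, such that the following holds. Every $\Cyc$-free graph $H$ on $[N]$ can be assigned an element $\sigma\in\Sigma$, a fingerprint $F\subseteq\Lambda_\sigma$, and a container $\Gamma$ depending only on $(\sigma,F)$, with
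\[
F\subseteq H\subseteq\Gamma,\qquad|F|\le20N,\qquad|\Gamma|\le(1+1/K)\,nN/2 .
\]
\end{lemma}
\begin{proof}
Take the sets $W_i$ from Lemma~\ref{lem:DFS}, and assign each edge of $H$ to the first set containing it. Consider one set $W$, of size $M$, and the graph on $W$ formed by the edges assigned to it. We delete vertices from this graph in rounds.

In each round, choose a largest set $U$, possibly empty, with $|U|\le n/5$ and $|\partial U|\le2|U|$ in the current graph. Add to $\Gamma$ all pairs inside $U$ and all pairs between $U$ and $\partial U$. There are at most $\frac52|U|^2\le n|U|/2$ of them. Delete $U$, and stop if no edges remain. Otherwise apply Lemma~\ref{lem:rotation} to what remains, add $\Gamma(Q,R)$ to $\Gamma$, add $Q\cup R$ to $F$, and delete $S$.

Clearly $F\subseteq H\subseteq\Gamma$. Each deleted vertex accounts for at most $n/2$ edges of $\Gamma$, which gives the bound on $|\Gamma|$. In every round but the last, $|\partial(U\cup S)|\le2|U\cup S|$, so $|U\cup S|>n/5$ by the choice of $U$. Hence there are at most $5M/n$ such rounds, and at most $6M/n$ rounds in all. The subset $F_W$ of $F$ coming from $W$ has at most $10M$ edges, so $|F|\le20N$.

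Let $\sigma$ record the sequence $(W_i)$ and, for each round, five sets: $U$, $\partial U$, the first vertex of $Q$, and the positions of the edges of $Q$ and of $R$ in the lexicographic order of $F_W$. From $\sigma$ and $F$ we recover each $F_W$, then each $Q$ and $R$, and then $\Gamma$. Let $\Lambda_\sigma$ be the union of the complete graphs on the sets $W_i$. It has at most $\frac12\cdot3Kn\cdot2N$ edges.

There are at most $2^{2N}$ choices for the sizes of the $W_i$, and $\binom NM\le(er)^M$ for $M\ge n$. So there are at most $2^{2N}(er)^{(1+1/K)N}$ sequences $(W_i)$. Each of the five sets has at most $n$ elements from a ground set of size at most $10M$, and so has at most $(10eM/n)^n\le(30eK)^n$ possible values. Padding with empty rounds, we get at most $(30eK)^{30M}$ records for $W$. The bound on $|\Sigma|$ follows.
\end{proof}

Sums over $(\sigma,F)$ will always be over the pairs that arise in Lemma~\ref{lem:container}. If $|\Lambda|\le9KnN$, $0<p'\le1$ and $t=1+Knp'$, then
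\begin{equation}\label{eq:weight}
\sum_{F\subseteq\Lambda,\ |F|\le40N}(p')^{|F|}\le t^{40N}(1+p'/t)^{|\Lambda|}\le(2+Knp')^{CN}.
\end{equation}

The last lemma provides the lower bounds when the answer is $O(N)$.

\begin{lemma}\label{lem:packing}
Fix a pattern $T$ and $0<\eps<1/2$. Let $k,s$ be positive integers with $ks\,z(T)\le\eps N$, and fix $k$ disjoint subsets of $[N]$ of size $s\,z(T)$, called cores. For a part $J$ of $T$, put
\[
\Phi_J=ks^{z(J)}N^{a(J)}p^{e(J)}\ \text{ if }z(J)>0,\qquad\Phi_J=N^{a(J)}p^{e(J)}\ \text{ if }z(J)=0.
\]
If $\Phi_J/N\to\infty$ for every $J$, then a.a.s.\ $G$ contains at least $(1-2\eps)N/a(T)$ copies of $T$ such that the roots of each copy lie in one core, while the sets of non-roots are pairwise disjoint and avoid all cores.
\end{lemma}
\begin{proof}
By a greedy argument, it suffices to show that a.a.s.\ every set $Y$ of $\lceil\eps N\rceil$ vertices outside the cores contains the non-roots of such a copy. Split each core into classes of size $s$, one for each root. Split $Y$ into almost equal classes, one for each non-root. Consider all maps that send each vertex of $T$ into a class designated for it and send all roots into the same core. Let $X$ count those that embed $T$ in $G$.

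If the images of two maps share an edge, then their common edges form the image of a part $J$ on which the maps agree. The proportion of maps that agree with a given one on $V(J)$ is $O(p^{e(J)}/\Phi_J)$. Therefore $\bar\Delta=O\big((\EE X)^2\sum_J1/\Phi_J\big)=o((\EE X)^2/N)$. Janson's inequality gives $\PP(X=0)\le3^{-N}$ for large $N$, and we take a union bound over $Y$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}
We begin with an estimate that is asymptotically sharp whenever $x\to\infty$. Its lower bound uses the bipartite construction of Beke, Li and Sahasrabudhe~\cite{BLS}, with different parameters.

\begin{prop}\label{prop:error}
Let $n\to\infty$ and $r\to\infty$, and put $\Delta=1+(x-\mu)\log(x+2)/\log r$. Then a.a.s.
\[
(x-C\Delta-\mu/r)N\le\ex(G,P_{n+1})\le\ex(G,\Cyc)\le(x+C\Delta)N .
\]
\end{prop}
\begin{proof}
For the upper bound, apply Lemma~\ref{lem:container} with $K=\lceil x\rceil$, and put $N'=(1+1/K)N$. Since $np\le2x$, inequality \eqref{eq:weight} gives $\sum_{(\sigma,F)}p^{|F|}\le r^{N'}(x+2)^{C_1N}$ for an absolute constant $C_1$. Let $L=\log r+(C_1+1)\log(x+2)$. By independence and Lemma~\ref{lem:prob}(i), the probability that some pair $(\sigma,F)$ has both $F\subseteq G$ and $|G\cap(\Gamma\setminus F)|>x(L)N'$ is at most
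\[
\sum_{(\sigma,F)}p^{|F|}e^{-N'L}\le(x+2)^{-N}.
\]
So a.a.s.\ $\ex(G,\Cyc)\le x(L)N'+20N$, which is at most $(x+C\Delta)N$ by \eqref{eq:concave}.

For the lower bound, suppose first that $r<(x+2)^6$, so that $x-\mu\le6\Delta$. The number of edges inside $\lfloor r\rfloor$ fixed disjoint $n$-sets has mean at least $(\mu-\mu/r-1/2)N$ and variance at most $\mu N=o(N^2)$. Chebyshev's inequality finishes this case.

Now let $L=\log r-6\log(x+2)\ge0$. Put $m=\lfloor(n-1)/2\rfloor$ and $j=\lfloor2m\,x(L)/n\rfloor$, so that $x(L)-2\le j\le x$. We claim that
\[
\pi:=\PP(\mathrm{Bin}(m,p)\ge j)\ge\frac{e^{-L}}{4x+2}.
\]
If $j\le pm$, then $\pi\ge1/2$. Otherwise $mD(j/m\|p)\le I(x(L))\le L$, and
\[
\PP(\mathrm{Bin}(m,p)=j)=e^{-mD(j/m\|p)}\,\PP(\mathrm{Bin}(m,j/m)=j).
\]
The last probability is at least $1/(4j+2)$, because $\mathrm{Bin}(m,j/m)$ has mode $j$ and is at most $2j$ with probability at least $1/2$. This proves the claim.

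Let $\delta=1/(x+2)$, and fix $k=\lfloor\delta r\rfloor\ge\delta r/2$ disjoint $m$-sets. Each vertex outside them that has at least $j$ neighbors in one of the sets selects one such set and keeps its edges to that set. Every component of the resulting graph is bipartite with a side of size at most $m$, so the graph is $P_{n+1}$-free. Since $k\pi\ge(x+2)^4/8\ge x+2$, each outside vertex fails with probability at most $e^{-(x+2)}\le\delta$, independently of the others. As $\delta N\ge n\to\infty$, a.a.s.\ at least $(1-3\delta)N$ vertices succeed. We obtain at least $(j-3)N\ge(x(L)-5)N$ edges, and \eqref{eq:concave} completes the proof.
\end{proof}

To prove Theorem~\ref{thm:main}, we may pass to a subsequence along which $r\to r_0$, $x\to\xi$ and $pN\to c$, where infinite limits are allowed. Set $\rho(\infty)=1$. By \eqref{eq:I},
\begin{equation}\label{eq:xmu}
x-\mu\le\sqrt{2x\log r}.
\end{equation}

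\medskip\noindent\emph{Case 1: $r_0<\infty$.} Then $c=\infty$ and $\mu\to\infty$, so $q\sim p$ by \eqref{eq:xmu}. Intersecting $G$ with a fixed extremal graph gives the lower bound. The upper bound is trivial if $r_0=1$. Otherwise it follows from Theorem~\ref{thm:DKMS} by letting $\gamma$ decrease to $1/r_0$, since $\varphi$ is continuous and $\ex(K_N,P_{n+1})\sim\varphi(1/r_0)N^2/2$.

\medskip
In the remaining cases $r\to\infty$, so $q\cdot\ex(K_N,P_{n+1})\sim xN$. If $c<\infty$, then $\mu=\Theta(1/r)$, and \eqref{eq:I} gives $I(y)=y\log r+O(1)$ for each fixed $y>0$. Hence $c<\infty$ implies $\xi=1$.

\medskip\noindent\emph{Case 2: $r_0=\xi=\infty$.} Here $c=\infty$, $\mu/r=o(x)$, and $\Delta=o(x)$ by \eqref{eq:xmu}. Proposition~\ref{prop:error} gives the result.

\medskip\noindent\emph{Case 3: $r_0=\infty$ and $\xi<\infty$.} Eventually $x<n/2$, so $I(x)=\log r$, and \eqref{eq:I} gives $x\log(1/\mu)=\log r+O(1)$. As $\mu\ge1/(2r)$, it follows that
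\[
\xi\ge1\qquad\text{and}\qquad np=r^{-1/\xi+o(1)} .
\]
We must show that the answer is $(\xi\rho(c)+o(1))N$. By a theorem of Erd\H{o}s and R\'enyi~\cite{ER}, the number of components of $G$ and the number $\tau$ of its tree components are both a.a.s.\ $(1-\rho(c)+o(1))N$.

For the upper bound, fix $y>\xi$ and an integer $K$. For $n\le M\le3Kn$, the probability that some $M$-set spans at least $yM$ edges is at most
\[
(er)^M\Big(\frac{eMp}{2y}\Big)^{yM}=\big(r^{1-y/\xi+o(1)}\big)^M\le2^{-M}.
\]
So a.a.s.\ there is no such set. By Lemma~\ref{lem:DFS}, every $\Cyc$-free subgraph of $G$ on $v$ vertices then has at most $y(1+1/K)\max\{v,n\}$ edges. This suffices if $c=\infty$. If $c<\infty$, then $\xi=1$, and we apply this bound only to the $v$ vertices in non-tree components. We get
\[
\ex(G,\Cyc)\le y(1+1/K)(v+n)+(N-v-\tau),
\]
and the result follows on letting $y\to1$ and $K\to\infty$.

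For the lower bound, suppose first that $\xi=1$. Take a rooted spanning tree of each component of $G$. Together they have $(\rho(c)+o(1))N$ edges. Classify these edges by their depth modulo $\lfloor n/2\rfloor$, and delete the smallest class. This removes $o(N)$ edges and leaves a $P_{n+1}$-free forest.

Suppose now that $\xi>1$, so that $c=\infty$. Fix a rational $y\in(1,\xi)$ and a large integer $a$ such that $z=(y-1)a$ is an integer. Let $T$ consist of a path $v_1\dots v_a$ of non-roots, with $\lfloor i(y-1)\rfloor-\lfloor(i-1)(y-1)\rfloor$ roots attached to $v_i$ as leaves. Then $T$ has $z$ roots and $ya-1$ edges. Any $t$ consecutive vertices of the path carry at most $(y-1)t+1$ leaves, so every part $J$ satisfies $e(J)\le y\,a(J)$.

Apply Lemma~\ref{lem:packing} with $k=\lfloor\eps r\rfloor$ and $s=\lfloor n/(4az)\rfloor$. Every part $J$ is a forest, so $a(J)+z(J)-e(J)\ge1$. If $z(J)=0$, then $\Phi_J/N\ge pN\to\infty$. If $z(J)>0$, then
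\[
\Phi_J/N=\Theta\big(r^{a(J)}\,n^{a(J)+z(J)-e(J)-1}(np)^{e(J)}\big)\ge r^{a(J)(1-y/\xi)+o(1)}\to\infty .
\]
The resulting copies have at least $(1-2\eps)(y-1/a)N$ edges in total. A path in their union meets at most one core, and so has at most $sz+(sz+1)a\le n$ vertices. Letting $\eps\to0$, $a\to\infty$ and $y\to\xi$ completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The answer is $(1+o(1))xN$, and $\log r=2\omega\mu$. Part (i) follows from \eqref{eq:xmu}. For (ii), note that $I(\lambda\mu)\sim\mu h(\lambda)$ for fixed $\lambda>1$ when $p\to0$. For (iii), let $y=t\log r/\log\omega$ with $t>0$ fixed. If $y\le n/2$, then $I(y)\sim t\log r$ by \eqref{eq:I}. Hence $x\sim\min\{\log r/\log\omega,\,n/2\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}
Write $d=pn$, $\ell=\log r$ and $\psi=\sqrt{(1-p)d\ell}$. Then $1\ll\ell\ll\psi\ll d$ and $\psi=\Theta(\sqrt{d\ell})$. If $y-\mu=o(d)$, then Taylor's theorem gives $I(y)=(1+o(1))(y-\mu)^2/((1-p)d)$. In particular, $x-\mu\sim\psi$.

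\medskip\noindent\emph{The upper bound.} If $d\le\ell^2$, then $\Delta=o(\psi)$ and Proposition~\ref{prop:error} applies. So assume that $d>\ell^2$. A single union bound may now be too wasteful, and we use chaining along a sequence of containers that come from sparse samples of $G$.

Let $j_0=\lceil\log_2\ell\rceil$ and $j_1=\lceil\log_2d\rceil$. For $j_0\le j\le j_1$, put $\theta_j=\min\{1,4^j/d\}$ and $L_j=\ell+j$. Give the pairs in $[N]$ independent uniform labels from $[0,1]$. Let $G$ and $G_j$ consist of the pairs with label at most $p$ and at most $\theta_jp$, respectively. Let $H$ be a largest $\Cyc$-free subgraph of $G$, chosen as a function of $G$ alone. Let $\Gamma_j$ be the container of $H\cap G_j$ given by Lemma~\ref{lem:container} with $K=2^j$. For a set $X$ of pairs, write $Z(X)=|G\cap X|-p|X|$.

\begin{claim}
A.a.s.\ the following hold for all $j$.
\begin{enumerate}[(a)]
\item $|H\setminus\Gamma_j|\le C2^{-j}dN$.
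\item $Z(\Gamma_j)\le N\sqrt{(1+2^{-j})(1-p)d(\ell+Cj)}+CL_jN$.
\item If $j<j_1$, and $X$ is $\Gamma_j\setminus\Gamma_{j+1}$ or $\Gamma_{j+1}\setminus\Gamma_j$, then $|Z(X)|\le C\sqrt{p|X|L_jN}+CL_jN$.
\end{enumerate}
\end{claim}
\begin{proof}
We show that each statement fails with probability $O(e^{-N})$, which suffices as $j_1=O(\log N)$. Since $2^j\ge\ell$ and $\theta_jd\le4^j$, Lemma~\ref{lem:container} and \eqref{eq:weight} give, at level $j$,
\begin{equation}\label{eq:level}
\sum_{(\sigma,F)}(\theta_jp)^{|F|}\le e^{(\ell+Cj)N}.
\end{equation}

Part (a) is trivial if $\theta_j=1$. Otherwise, note that $G_j$ avoids $H\setminus\Gamma_j$. Condition on $G$, and consider a pair $(\sigma,F)$ with $F\subseteq G$ whose container $\Gamma$ satisfies $|H\setminus\Gamma|\ge t$. The probability that $G_j$ contains $F$ and avoids $H\setminus\Gamma$ is at most $\theta_j^{|F|}e^{-\theta_jt}$. Summing, and then averaging over $G$, we get
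\[
\PP(|H\setminus\Gamma_j|\ge t)\le e^{(\ell+Cj)N-\theta_jt}.
\]
For $t=C'2^{-j}dN$ we have $\theta_jt=C'2^jN$, so a large absolute constant $C'$ gives (a).

For (b), condition on $F\subseteq G_j$, and apply Bernstein's inequality to $Z(\Gamma\setminus F)$ with $u=(\ell+Cj+1)N$. The variance is at most $(1+2^{-j})(1-p)dN/2$, and the pairs in $F$ change $Z$ by at most $20N$. Now sum over $(\sigma,F)$ using \eqref{eq:level}.

For (c), the set $X$ is determined by the pairs $(\sigma,F)$ and $(\sigma',F')$ at levels $j$ and $j+1$. The graph $F''=F\cup F'$ lies in $G_{j+1}$ and in $\Lambda_\sigma\cup\Lambda_{\sigma'}$, and it arises from at most $3^{40N}$ pairs $(F,F')$. By \eqref{eq:weight}, the sum of $(\theta_{j+1}p)^{|F''|}$ over all $(\sigma,F,\sigma',F')$ is at most $e^{CL_jN}$. Condition on $F''\subseteq G_{j+1}$, and apply Bernstein's inequality to $Z(X\setminus F'')$ with $u=(CL_j+1)N$.
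\end{proof}

Assume that (a)--(c) hold. We may also assume that $|H|\ge dN/2$. Put $w_j=2^{-j}d+\sqrt{dL_j}$, and note that $L_j\le Cw_j$ because $L_j\le Cd$. By (a) and (b),
\[
|(G\cap\Gamma_j)\setminus H|=p|\Gamma_j|+Z(\Gamma_j)-|H|+|H\setminus\Gamma_j|\le Cw_jN .
\]
So $G\cap\Gamma_j$ and $G\cap\Gamma_{j+1}$ each differ from $H$ in at most $Cw_jN$ edges. Hence $|G\cap X|\le Cw_jN$ for both sets $X$ in (c). Substituting $p|X|=|G\cap X|-Z(X)$ and using (c), we get $p|X|\le Cw_jN$. A second use of (c) gives $|Z(X)|\le CN\sqrt{w_jL_j}$. Therefore
\begin{align*}
|Z(\Gamma_{j_1})-Z(\Gamma_{j_0})|&\le CN\sum_{j=j_0}^{j_1-1}\Big(\sqrt{2^{-j}dL_j}+d^{1/4}L_j^{3/4}\Big)\\
&\le CN\big(\sqrt d+d^{1/4}\ell^{3/4}(\log d)^{7/4}\big)=o(\psi N),
\end{align*}
where the last step uses $\ell\to\infty$ and $\ell<\sqrt d$. Since $j_0=o(\ell)$, part (b) gives $Z(\Gamma_{j_0})\le(1+o(1))\psi N$. Finally, $\theta_{j_1}=1$, so $H\subseteq\Gamma_{j_1}$ and
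\[
|H|\le p|\Gamma_{j_1}|+Z(\Gamma_{j_1})\le\frac{(d+1)N}2+(1+o(1))\psi N .
\]

\medskip\noindent\emph{The lower bound.} Discarding fewer than $n$ vertices changes $dN/2$ by $O(pn^2)$ and changes $\psi N$ by a factor $1+o(1)$. So we may assume that $n$ divides $N$. Let $\mathcal A$ be the set of ordered partitions of $[N]$ into $r$ classes of size $n$, and note that $|\mathcal A|\ge(r/e)^N$. For $A\in\mathcal A$, let $E_A$ be the set of pairs inside the classes. We bound $f=\max_A|G\cap E_A|$ from below. As in Frieze's work on independent sets~\cite{Frieze}, we combine a weak second moment estimate with concentration.

Fix a small $\delta>0$, and let $b=\lfloor dN/2+(1-\delta)\psi N\rfloor$ and $p_1=p+2\psi/n$. For a pair $e$, let $Y_e=p_1/p$ if $e\in G$, and $Y_e=(1-p_1)/(1-p)$ otherwise. Put $Y(X)=\prod_{e\in X}Y_e$. Then $\EE Y_e=1$ and $\EE Y_e^2=1+4\ell/n$. Moreover, $Y(E_A)$ is the density of the measure $\PP_A$ under which pairs in $E_A$ appear with probability $p_1$ and all other pairs with probability $p$. Under $\PP_A$, for $e\in E_A$, the variable $\log Y_e$ has absolute value $o(1)$, variance $O(\ell/n)$, and mean $D_1=D(p_1\|p)\sim2\ell/n$.

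For $A,B\in\mathcal A$, call the intersection of a class of $A$ with a class of $B$ \emph{large} if it has at least $\delta n$ vertices. Let $v(A,B)$ be the number of vertices in large intersections, and let $X_{A,B}$ be the set of pairs lying inside a large intersection. Let $\mathcal T_A$ be the event that
\[
|G\cap E_A|\ge b\qquad\text{and}\qquad\log Y(X_{A,B})\le|X_{A,B}|D_1+\delta\ell N\quad\text{for all }B\in\mathcal A.
\]
For fixed $A$ there are at most $(1+1/\delta)^N$ different sets $X_{A,B}$. By Bernstein's inequality, each violates the second condition with $\PP_A$-probability $e^{-\Omega(\delta^2\ell N)}$. Chebyshev's inequality handles the first condition, so $\PP_A(\mathcal T_A)\to1$. Thus the variable
\[
\Xi=\frac1{|\mathcal A|}\sum_{A\in\mathcal A}Y(E_A)\mathbf 1_{\mathcal T_A}
\]
has mean $1-o(1)$.

Fix $A$ and $B$, and write $X=X_{A,B}$ and $v=v(A,B)$. We have $|X|\le vn/2$ and $|(E_A\cap E_B)\setminus X|\le\delta nN/2$. Hence
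\begin{align*}
\EE\big[Y(E_A)Y(E_B)\mathbf 1_{\mathcal T_A}\big]&\le e^{|X|D_1+\delta\ell N}\,\EE\big[Y(E_A)Y(E_B\setminus X)\big]\\
&\le e^{|X|D_1+\delta\ell N}(1+4\ell/n)^{\delta nN/2}\le r^{v}e^{(3\delta+o(1))\ell N}.
\end{align*}
Given $A$ and $v$, we count the partitions $B$ with $v(A,B)=v$. For each class of $A$, choose a list of $\lfloor1/\delta\rfloor$ indices that includes all classes of $B$ having a large intersection with it. Then choose the $v$ vertices, their classes from these lists, and the classes of the other vertices. This gives at most
\[
r^{r/\delta}(2/\delta)^Nr^{N-v}\le|\mathcal A|\,r^{-v}e^{o(\ell N)}
\]
partitions. Summing over $v$ yields $\EE\Xi^2\le e^{(3\delta+o(1))\ell N}$. For large $N$ it follows that
\[
\PP(f\ge b)\ge\PP(\Xi>0)\ge\frac{(\EE\Xi)^2}{\EE\Xi^2}\ge e^{-4\delta\ell N}.
\]
Talagrand's inequality with $t^2=20\delta\ell N$ now shows that a.a.s.
\[
f\ge b-t\sqrt b\ge dN/2+\big(1-O(\sqrt\delta)\big)\psi N .
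\]
Each $G\cap E_A$ is $P_{n+1}$-free and $\delta$ is arbitrary, so the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}
For the lower bound, let $T$ be $n$-safe with $\alpha\,m(T)<1$. Apply Lemma~\ref{lem:packing} with $s=1$ and $k=\lfloor\eps N/(z(T)+1)\rfloor$. The definition of $m(T)$ ensures that $\Phi_J/N\to\infty$ for all parts $J$. In the proof of that lemma each root has its own class in a core, so the copies at one core are glued along their roots. Their union over all cores is therefore $P_{n+1}$-free, and it has at least $(1-2\eps)Ne(T)/a(T)$ edges.

For the upper bound, fix $0<\eps<1$. Let $\mathcal P_t$ be the finite set of isomorphism types of patterns with at most $t$ non-roots, whose roots carry distinct labels from $[n]$. Call a part $J$ \emph{rare} if $z(J)>0$ and $\alpha e(J)>a(J)$, or if $z(J)=0$ and $\alpha e(J)>a(J)-1$. Choose an integer $g(t)\ge n+1$ such that $g(t)(\alpha e(J)-a(J))>n$ for every rare part $J$ with $z(J)>0$ of a pattern in $\mathcal P_t$. Define
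\[
t_0=1,\qquad t_{i+1}=\big\lceil n\,t_i\,g(t_i)\,|\mathcal P_{t_i}|/\eps\big\rceil\qquad\text{for }0\le i<\lceil n/\eps\rceil.
\]
By the first moment method, a.a.s.\ the following hold for all these $i$ and all rare parts $J$ of patterns in $\mathcal P_{t_i}$.
\begin{enumerate}[(a)]
\item If $z(J)=0$, then $G$ contains $o(N)$ copies of $J$.
\item If $z(J)>0$, then $G$ does not contain $g(t_i)$ copies of $J$ glued along their roots.
\end{enumerate}

Let $H\subseteq G$ be $P_{n+1}$-free, and take a depth first search forest of $H$. Every vertex has at most $n$ ancestors, counting itself. Charge each edge to its deeper end, so that each vertex is charged fewer than $n$ edges. Let $w(v)$ be the number of vertices in the subtree of $v$.

By averaging, for some $i$ at most $\eps N$ vertices have an ancestor $u$ with $t_i<w(u)\le t_{i+1}$. Discard these vertices. Discard also the vertices $v$ with $w(v)>t_{i+1}$. Since $\sum_vw(v)\le nN$, there are at most $nN/t_{i+1}\le\eps N$ of the latter. The remaining vertices form whole subtrees with at most $t_i$ vertices each. Each of these subtrees is either a tree of the forest or has a parent $u$ with $w(u)>t_{i+1}$.

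Ignoring isolated vertices, the edges charged to such a subtree form a pattern in $\mathcal P_{t_i}$. Its roots are the ancestors outside the subtree that these edges meet, labeled by depth. Group the subtrees by their parent and their pattern. There are at most $(nN/t_{i+1}+1)|\mathcal P_{t_i}|$ groups. The groups with fewer than $g(t_i)$ members therefore cover at most $\eps N+O(1)$ vertices, and we discard these too.

The members of a remaining group are copies of one pattern $T$ glued along their roots. A path on $n+1$ vertices meets the non-roots of at most $n+1\le g(t_i)$ copies, so $T$ is $n$-safe. By (b), $T$ has no rare part containing a root. By (a), the subtrees whose pattern has a rare part without roots cover $o(N)$ vertices. All other patterns satisfy $\alpha\,m(T)\le1$, and hence $e(T)\le c_n^+(\alpha)\,a(T)$. Altogether,
\[
|H|\le c_n^+(\alpha)N+(3\eps+o(1))nN .
\]
Since $n$ is fixed and $\eps$ is arbitrary, the theorem follows. \qed

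\section{An application to the multicolor size-Ramsey number}
Let $\hat R(F,k)$ be the least number of edges in a graph all of whose $k$-edge-colorings contain a monochromatic $F$. Krivelevich~\cite{Kriv} proved that $\hat R(P_n,k)=O(k^2n\log k)$ for large $n$, and Dudek and Pra{\l}at~\cite{DP} obtained the constant $600$. By~\cite{BLS}, this order of magnitude is correct.

Both upper bounds come from a density statement: in a suitable random graph on $\Theta(kn)$ vertices, any $1/k$ fraction of the edges contains a long path. It was shown in~\cite{BDL} that the threshold for this statement has order $(\log k)/n$. We can now locate it asymptotically.

\begin{thm}
Fix $c>1$ and $\gamma>0$, and let $k\to\infty$ and $n/\log k\to\infty$. Let $N=\lfloor ckn\rfloor$ and $p=\gamma(\log k)/n$. The statement that every subgraph of $G$ with at least $e(G)/k$ edges contains $P_{n+1}$ is a.a.s.\ true if $\gamma>2/h(c)$, and a.a.s.\ false if $\gamma<2/h(c)$. Consequently, if $k$ and $n/\log k$ are large enough, then
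\[
\hat R(P_{n+1},k)<6.2\,k^2n\log k .
\]
\end{thm}
\begin{proof}
Here $\omega\to1/\gamma$ and $p\to0$. By Corollary~\ref{cor:explicit}(ii), a.a.s.\ $\ex(G,P_{n+1})/e(G)\sim\lambda/(ck)$, where $h(\lambda)=2/\gamma$. Since $h$ is increasing on $[1,\infty)$, the first assertion follows. For the second, take $c=5$ and $\gamma=0.495>2/h(5)$. Then a.a.s.\ $e(G)\sim6.1875\,k^2n\log k$, and the largest color class in any $k$-coloring contains $P_{n+1}$.
\end{proof}

\section{Concluding remarks}
For growing $n$, the first-order problem remains open only in the following case. Theorem~\ref{thm:main} gives the answer there up to a factor that tends to $1$ as $c\to\infty$ or $\gamma\to0$.

\begin{prob}
Fix $c>1$ and $0<\gamma<1$. Does $\ex(G(N,c/N),P_{\lfloor\gamma N\rfloor})/N$ converge in probability, and if so, to what?
\end{prob}

For fixed $n$, Theorem~\ref{thm:fixed} does not cover $p=N^{-1+o(1)}$, and it does not describe the transitions at the rational exponents where $c_n^-(\alpha)<c_n^+(\alpha)$.

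The subgraph constructed for Theorem~\ref{thm:second} has components with at most $n$ vertices, so it contains no tree with $n$ edges. In view of the recent proof of the Erd\H{o}s--S\'os conjecture (see~\cite{Wood}), it is natural to ask whether the upper bound extends as well.

\begin{prob}
Does Theorem~\ref{thm:second} remain true when $P_{n+1}$ is replaced by any tree with $n$ edges and bounded maximum degree?
\end{prob}

\end{document}
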